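# A sharp comparison theorem for multinorm equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demarche and Wei showed that, under Galois and disjointness hypotheses, the group $Ш^2_\omega$ of a multinorm torus equals that of the norm torus of the intersection of the fields. We prove this under weaker hypotheses, which involve no Galois condition and no Galois closure. We also give an exact sequence, valid for all fields, that measures the failure of the comparison. It yields closed formulas for the obstruction to the Hasse principle for two Galois extensions and for any number of abelian extensions. Finally, we answer a question of Pollio and Rapinchuk: the multinorm principle can fail for two linearly disjoint extensions.

## 1. Introduction

Let $k$ be a global field with separable closure $k^s$. Let $L_1,\dots,L_n\subset k^s$ be finite extensions of $k$, and put $F=\bigcap_i L_i$. Consider the tori
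$$T:\ \prod_i N_{L_i/k}(z_i)=1,\qquad S:\ N_{F/k}(w)=1 .$$
Write $Ш^2(\hat T)$, resp. $Ш^2_\omega(\hat T)$, for the group of classes in $H^2(k,\hat T)$ that vanish at all, resp. almost all, places.

The *multinorm principle* is the Hasse principle for all equations $\prod_i N_{L_i/k}(z_i)=a$ with $a\in k^*$. Its obstruction group is dual to $Ш^2(\hat T)$. The defect of weak approximation for $T$ is dual to $Ш^2_\omega(\hat T)/Ш^2(\hat T)$. See [Sa] and [DW, §1]. The morphism $\prod_i N_{L_i/F}:T\to S$ induces
$$\iota:\ Ш^2_\omega(\hat S)\longrightarrow Ш^2_\omega(\hat T).$$
Throughout, $D=\mathbb Q/\mathbb Z$ with trivial action, and $A^\vee=\operatorname{Hom}(A,D)$.

### Previous results

Pollio and Rapinchuk [PR] proved the multinorm principle for two fields with linearly disjoint Galois closures. They asked whether linear disjointness of the fields themselves suffices [PR, §4]. They also conjectured that two Galois extensions satisfy the principle if every subextension of $F/k$ satisfies the norm principle. Demarche and Wei disproved this conjecture by an example, and proved the following.

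**Theorem** ([DW, Theorem 6]). *Assume that $F/k$ is Galois. Choose $M_i\supset L_i$ such that $\operatorname{Aut}_k(M_i)\to\operatorname{Gal}(F/k)$ is onto. Let $\{1,\dots,n\}=I\sqcup J$ with $I,J\ne\emptyset$, and let $M_I,M_J$ be the corresponding composita. If $M_I$ meets the Galois closure of $M_J/F$ exactly in $F$, then $\iota$ is an isomorphism.*

The main later results are these.

- Pollio [Po] proved $Ш^2(\hat T)\cong Ш^2(\hat S)$ for two abelian extensions.
- Macedo [Ma] extended work of Drakokhrust and Platonov to an algorithm that computes both obstructions in any given case from generalized representation groups. He also proved a variant of the theorem above and, under its hypotheses, extended Pollio's theorem to $n$ abelian extensions.
- Bayer-Fluckiger, Lee and Parimala [BLP] treated the case where one $L_i$ is cyclic. Lee [Le] computed the obstructions when all are cyclic.
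- Liang, Oki and Yu [LOY] extended parts of [BLP] and [Le]. They also reproved Pollio's theorem and the vanishing theorem of [DW] for $F=k$.

### New results

Put $F_i=L_1\cap\dots\cap L_i$, so that $F_n=F$.

**Theorem A.** *The map $\iota$ is always injective. It is an isomorphism if the following conditions hold.*

*(a) For $2\le i\le n$ and all $\tau\in\operatorname{Gal}(k^s/F_i)$, the fields $F_{i-1}$ and $L_i\,\tau(L_i)$ are linearly disjoint over $F_i$.*

*(b) For $3\le i\le n$, one has $\bigcap_{j<i}L_jL_i=F_{i-1}L_i$.*

*(c) For every $k$-embedding $\sigma:F\to k^s$, one has $\bigcap L_i\,\sigma'(L_j)=F\sigma(F)$. The intersection is over all $i,j$ and all extensions $\sigma'$ of $\sigma$ to $L_j$.*

This strictly contains the Demarche–Wei theorem (§3.2). The extension $F/k$ need not be Galois, no partition is needed, and the Galois closure is replaced by composita of two conjugates. None of the three conditions can be dropped.

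Our second result has no hypotheses. Fix a finite Galois extension $E/k$ containing all $L_i$. Put $G=\operatorname{Gal}(E/k)$ and $H_i=\operatorname{Gal}(E/L_i)$. Let $\Omega\subset G$ be the union of all conjugates of the $H_i$. Let $U$ be the group with generators $[g]$, for $g\in\Omega$, and relations
$$
\begin{aligned}
{}[g][h]&=[gh] &&\text{if $g,h$ lie in one conjugate of one $H_i$},\\
[g][h][g]^{-1}&=[ghg^{-1}] &&\text{for all } g,h\in\Omega .
\end{aligned}\tag{1}
$$
The map $\partial:[g]\mapsto g$ is a crossed module (§4). It gives an exact sequence
$$1\to\pi\to U\xrightarrow{\ \partial\ }G\to\Gamma\to1$$
and a class $\kappa\in H^3(\Gamma,\pi)$. Here $\pi$ is finite abelian, and $\Gamma$ is the group of the largest Galois subextension of $F/k$.

For a place $v$ of $k$, let $\Gamma_v$ be the group of the largest Galois extension of $k_v$ that embeds in every completion of every $L_i$ above $v$. There is a natural map $\Gamma_v\to\Gamma$, defined up to conjugacy. Its image is a decomposition group, but it need not be injective.

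**Theorem B.** *(1) There is an exact sequence*
$$0\to H^2(\Gamma,D)\to Ш^2_\omega(\hat T)\to(\pi^\vee)^\Gamma\xrightarrow{\ \chi\mapsto\chi_*\kappa\ }H^3(\Gamma,D).$$
*If $F/k$ is Galois, the first map is identified with $\iota$. In that case $\iota$ is an isomorphism if and only if the last map is injective.*

*(2) The image of $\alpha\in H^2(\Gamma,D)$ vanishes at $v$ if and only if $\alpha$ pulls back to zero on $\Gamma_v$. Hence, if $F/k$ is Galois and $\iota$ is an isomorphism,*
$$Ш^2(\hat T)\cong\ker\Big(H^2(\Gamma,D)\to\prod_v H^2(\Gamma_v,D)\Big).\tag{2}$$

For one Galois extension, (2) is Tate's formula. Under the Demarche–Wei hypotheses it determines the obstruction to the Hasse principle itself, which their theorem does not do.

**Theorem C.** *Assume that all $L_i/k$ are Galois, so that $\Gamma=\operatorname{Gal}(F/k)$.*

*(1) If $n=2$, formula (2) holds with $\Gamma_v=\operatorname{Gal}\big((L_1k_v\cap L_2k_v)/k_v\big)$. If one of the two extensions is abelian, then $Ш^2(\hat T)\cong Ш^2(\hat S)$.*

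*(2) Every finite Galois extension $F/k$ is the intersection of two Galois extensions for which $Ш^2(\hat T)\cong H^2(\Gamma,D)$. Thus all Galois pairs with intersection $F$ satisfy the multinorm principle if and only if $\Gamma$ has trivial Schur multiplier.*

*(3) For $3\le i\le n$, put $\Delta_i=\operatorname{Gal}\big((\bigcap_{j<i}L_jL_i)/F_{i-1}L_i\big)$. Then $|\operatorname{coker}\iota|$ divides $\prod_i|\Delta_i|$. If $n=3$, then $\pi\cong\Delta_3$, and $\kappa$ is the class of the crossed extension*
$$1\to\Delta_3\to\operatorname{Gal}\big((L_1L_3\cap L_2L_3)/L_3\big)\to\operatorname{Gal}\big((L_1\cap L_2)/k\big)\to\Gamma\to1 .$$
*In particular, $Ш^2_\omega(\hat T)\cong\Delta_3^\vee$ if $n=3$ and $F=k$.*

*(4) Suppose all $L_i/k$ are abelian, and take $G$ abelian. For a subgroup $C\subset G$, let $\pi(C)$ be the middle homology of*
$$\bigoplus_{i<j}(H_i\cap H_j\cap C)\xrightarrow{\ h\mapsto(h,-h)\ }\bigoplus_i(H_i\cap C)\xrightarrow{\ \text{sum}\ }C .$$
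*Then $Ш^2_\omega(\hat T)\cong Ш^2_\omega(\hat S)\oplus\pi(G)^\vee$. With $G_v$ the decomposition groups,*
$$Ш^2(\hat T)\cong Ш^2(\hat S)\oplus\operatorname{coker}\Big(\bigoplus_v\pi(G_v)\to\pi(G)\Big)^\vee .$$

Finally, two conjugates cannot be replaced by one in condition (a).

**Theorem D.** *(1) The quartic fields $L_1=\mathbb Q(\sqrt[4]{2})$ and $L_2=\mathbb Q(\sqrt[4]{-2\cdot73^2})$ are linearly disjoint over $\mathbb Q$. The equation*
$$N_{L_1/\mathbb Q}(z_1)\,N_{L_2/\mathbb Q}(z_2)=11$$
*is soluble over every completion of $\mathbb Q$, but not over $\mathbb Q$.*

*(2) Every finite abelian group occurs as $Ш^2(\hat T)$ for two linearly disjoint extensions of some number field.*

This answers the question in [PR, §4] negatively. I know of no earlier answer.

## 2. Central extensions

The use of central extensions for norm tori goes back to Drakokhrust's representation groups; see [Ma]. The description below is a version, for arbitrary $G$-sets, of the one by Harpaz, Wei and Wittenberg [HWW, §2.3]. We include a proof.

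Let $G$ be a finite group and $X$ a nonempty finite $G$-set, with stabilizers $G_x$. Put $J_X=\operatorname{Map}(X,\mathbb Z)/\mathbb Z$. A *marked extension* is a central extension $1\to D\to\tilde G\to G\to1$ together with homomorphic sections $s_x:G_x\to\tilde G$, for $x\in X$, such that
$$\tilde g\,s_x(h)\,\tilde g^{-1}=s_{gx}(ghg^{-1})$$
whenever $\tilde g$ lifts $g$. It is *coherent* if $s_x=s_{x'}$ on $G_x\cap G_{x'}$ for all $x,x'$.

Isomorphism classes of marked extensions form a group under Baer sum. A class is zero exactly when one homomorphic section $G\to\tilde G$ restricts to all the $s_x$.

**Proposition 2.1.** *The group $H^2(G,J_X)$ is isomorphic to the group of marked extensions. The isomorphism commutes with restriction to subgroups and with pullback along maps of $G$-sets. A class vanishes on all cyclic subgroups if and only if it is coherent.*

*Proof.* Since $J_X\otimes\mathbb Q$ has no higher cohomology,
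$$H^2(G,J_X)=H^1\big(G,\operatorname{Map}(X,D)/D\big).$$
The group $W=\operatorname{Map}(X,D)\rtimes G$ acts on $D\times X$ by $(f,g)(d,x)=(d+f(gx),gx)$. A 1-cocycle $u$ defines a subgroup
$$\tilde G_u=\{(f,g)\in W:\ f\bmod D=u_g\},$$
which is a central extension of $G$ by $D$. The stabilizer of $(d,x)$ in $\tilde G_u$ is independent of $d$ and maps isomorphically onto $G_x$. This defines $s_x$. Explicitly, $s_x(h)$ is the unique $(f,h)\in\tilde G_u$ with $f(x)=0$.

Changing $u$ by a coboundary conjugates these data by an element of $\operatorname{Map}(X,D)$. The construction is additive and commutes with restriction and pullback.

Conversely, take a marked extension and representatives $x_j$ of the orbits of $X$. The $\tilde G$-set $\bigsqcup_j\tilde G/s_{x_j}(G_{x_j})$ is a principal $D$-bundle over $X$. Each point above $x$ has stabilizer $s_x(G_x)$. A trivialization of the bundle embeds $\tilde G$ in $W$ as some $\tilde G_u$, and a different trivialization changes $u$ by a coboundary. The two constructions are mutually inverse.

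If a class vanishes on $\langle h\rangle$, where $h\in G_x\cap G_{x'}$, then $s_x(h)=s_{x'}(h)$. So a class vanishing on all cyclic subgroups is coherent.

For the converse, we may assume that $G$ is cyclic. Then $\tilde G$ is abelian, so it splits because $D$ is divisible. The $s_x$ become characters $\chi_x$ of the $G_x$ that agree on intersections. For each prime $p$, the Sylow $p$-subgroups of the $G_x$ are totally ordered. Extend the character on the largest one to the Sylow $p$-subgroup of $G$. Together these give a character of $G$ restricting to every $\chi_x$, so the class is zero. ∎

Let $h(G,X)$ be the group of coherent classes. We write its elements as pairs $(\tilde G,s)$, where $s:\bigcup_xG_x\to\tilde G$ is a conjugation-equivariant section that is a homomorphism on each $G_x$.

Now let $G=\operatorname{Gal}(E/k)$ and $H=\operatorname{Gal}(E/F)=\langle H_1,\dots,H_n\rangle$. Put $X=\bigsqcup_iG/H_i$ and $Y=G/H$. Then $\hat T=J_X$ and $\hat S=J_Y$.

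Since $H^1(E,\hat T)=0$, inflation identifies $H^2(G,\hat T)$ with the kernel of $H^2(k,\hat T)\to H^2(E,\hat T)$. The same holds locally. By Chebotarev's theorem, $Ш^2_\omega(E,\mathbb Z)=0$, and every cyclic subgroup of $G$ is a decomposition group at infinitely many places. Almost all decomposition groups are cyclic. Therefore
$$Ш^2_\omega(\hat T)=h(G,X),\qquad Ш^2_\omega(\hat S)=h(G,Y).$$
The map $\iota$ restricts $s$ from the conjugates of $H$ to those of the $H_i$. A class vanishes at $v$ if and only if its image in $h(G_v,X)$ is zero.

## 3. The comparison theorem

### 3.1. Proof of Theorem A

*Injectivity.* Suppose $(\tilde G,s)\in h(G,Y)$ is killed by $\iota$. Then some homomorphic section $G\to\tilde G$ agrees with $s$ on all $H_i$. It therefore agrees with $s$ on $H=\langle H_i\rangle$, and on the conjugates of $H$ by equivariance. So the class is zero.

*Surjectivity.* Assume (a), (b), (c), and let $(\tilde G,s)\in h(G,X)$.

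**Step 1.** Put $P_i=\langle H_1,\dots,H_i\rangle=\operatorname{Gal}(E/F_i)$. We show by induction that there is a homomorphic section $P_i\to\tilde G$ agreeing with $s$ on $H_1,\dots,H_i$. For $i=1$, take $s$.

Let $i\ge2$, put $P=P_{i-1}$ and $Q=H_i$, and let $t:P\to\tilde G$ be the section already constructed. The group $P\cap Q$ is generated by the $H_j\cap Q$ with $j<i$. This is trivial for $i=2$ and is condition (b) otherwise. Hence $t=s$ on $P\cap Q$.

Fix $\tau\in P$, and put $Q'=\tau Q\tau^{-1}$ and $R=Q\cap Q'$. Conjugating by $t(\tau)$ shows that $t=s$ on $P\cap Q'$. Condition (a) says that $[P_i:P\cap R]=[P_i:P][P_i:R]$, that is, $RP=P_i$. It follows that
$$Q=R\,(P\cap Q),\qquad Q'=R\,(P\cap Q').$$
Since $s$ is a homomorphism on both $Q$ and $Q'$, we obtain
$$s(Q)\,t(P)=s(R)\,t(P)=s(Q')\,t(P).$$
Thus the finite set $\Sigma=s(Q)\,t(P)$ satisfies
$$t(\tau)\,\Sigma=s(Q')\,t(\tau)\,t(P)=\Sigma .$$
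So $\Sigma$ is stable under left multiplication by $t(P)$, and clearly also by $s(Q)$. Hence $\Sigma$ is a subgroup of $\tilde G$. It maps onto $QP=P_i$.

If $s(q)t(p)\in D$, then $q=p^{-1}\in P\cap Q$, so $s(q)t(p)=t(qp)=1$. Thus $\Sigma\to P_i$ is an isomorphism, and its inverse is the required section.

**Step 2.** We now have a section $t:H\to\tilde G$ agreeing with $s$ on all $H_i$. For $y=gH\in Y$, define $t_y$ on $gHg^{-1}$ by conjugating $t$ by a lift of $g$. This is independent of the choices, because $t$ is a homomorphism and $D$ is central. We obtain a marked extension for $Y$. By equivariance, $t_y=s$ on $G_x$ for every $x\in X$ above $y$.

It remains to prove coherence. By equivariance it suffices to compare $t$ with $t_y$, where $y$ corresponds to an embedding $\sigma$ of $F$. They are both defined on $H\cap G_y=\operatorname{Gal}(E/F\sigma(F))$. By (c), this group is generated by the subgroups $\operatorname{Gal}(E/L_i\sigma'(L_j))$. On each of these, both sections equal $s$. Hence they agree, and $(\tilde G,s)$ lies in the image of $\iota$. ∎

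Two homomorphic sections differ by a character. So in (b) and (c) it is enough that the left side contain no nontrivial abelian extension of the right side.

### 3.2. Scope of Theorem A

**It contains the Demarche–Wei theorem.** Assume their hypotheses, and number the fields so that $1\in I$ and $2\in J$. Let $E_J$ be the Galois closure of $M_J/F$. Then $M_I$ and $E_J$ are linearly disjoint over $F$. Hence $F_2=F$ and (a) holds for $i=2$. For $i\ge3$, (a) is trivial.

For $i\in I$ we have $L_1L_i\cap L_2L_i\subset M_I\cap E_JL_i=L_i$, and symmetrically for $i\in J$. This gives (b).

For (c), extend $\sigma$ to automorphisms $\sigma_1$ of $M_1$ and $\sigma_2$ of $M_2$. Then $L_1\sigma_1(L_1)\cap L_2\sigma_2(L_2)\subset M_1\cap M_2=F$.

**The partition may depend on $i$** (compare [Ma, §4]). Suppose that for each $i$ there is a partition separating $1$ from $2$ such that the Galois closures over $k$ of the two composita meet inside $L_i$. Then the Galois closures of $L_1$ and $L_2$ meet in $F$, which gives (a) and (c). The argument above gives (b).

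**New cases.**

1. *Non-Galois intersection.* Let $n=2$, and let tildes denote Galois closures over $k$. Suppose $\tilde L_1\cap\tilde L_2=\tilde F$ and $L_i\cap\tilde F=F$ for $i=1,2$. Then $L_1\cap\tilde L_2=F$, which gives (a). The intersection in (c) lies in $\tilde F\cap L_1\sigma'(L_2)$. Any element of $\operatorname{Gal}(\tilde F/F\sigma(F))$ extends to $\tilde L_1$ fixing $L_1$, and to $\tilde L_2$ fixing $\sigma'(L_2)$. These extensions glue, which proves (c).

2. *Equal Galois closures.* Take $G=S_6$, with $H_1=\mathrm{PGL}_2(\mathbb F_5)$ and $H_2$ a point stabilizer. Here $F=k$, and (a) holds because $H_1$ is 2-transitive. So $Ш^2_\omega(\hat T)=0$, although the two sextic fields have the same Galois closure.

3. *No disjoint pair.* For Galois $L_i$, conditions (a) and (c) are automatic, and (b) is a distributive law. For example, let $K_1,K_2,K_3$ be nontrivial Galois extensions, linearly disjoint as a family. Then (b) holds for $K_2K_3$, $K_1K_3$, $K_1K_2$, although no two of these fields intersect in $F=k$.

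**Sharpness.** Theorem D shows that (a) cannot be required only for $\tau=1$. The three quadratic subfields of a biquadratic field satisfy (a) and (c). The fields of [DW, Example 10], which are two distinct quadratic extensions of a quadratic field $F$, satisfy (a) and (b). In both cases $Ш^2_\omega(\hat S)=0$ and $Ш^2_\omega(\hat T)=\mathbb Z/2$; see [DW, Remark 5 and Example 10].

## 4. Proof of Theorem B

We work with any finite group $G$ and nonempty finite $G$-set $X$. Put $\Omega=\bigcup_xG_x$, $N=\langle\Omega\rangle$ and $\Gamma=G/N$. Define $U$ by (1), using the stabilizers $G_x$.

The group $G$ acts on $U$ by ${}^g[h]=[ghg^{-1}]$. The map $\partial$ is equivariant with image $N$, and (1) gives ${}^{\partial u}u'=uu'u^{-1}$. So $\partial$ is a crossed module. In particular, $\pi=\ker\partial$ is central in $U$, and $N$ acts trivially on $\pi$.

The centre of $U$ has finite index, so $[U,U]$ is finite by Schur's theorem. Since $U$ is generated by finitely many torsion elements, $U$ is finite.

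We recall the class $\kappa$ from [Br, IV.5]. Choose a set-theoretic section $r:\Gamma\to G$ with $r(1)=1$. Choose $f(a,b)\in U$ with $f(a,1)=f(1,b)=1$ and $r(a)r(b)=\partial f(a,b)\,r(ab)$. Then $\kappa$ is represented by the normalized cocycle defined by
$${}^{r(a)}f(b,c)\,f(a,bc)=\kappa(a,b,c)\,f(a,b)\,f(ab,c).\tag{3}$$

Let $(\tilde G,s)\in h(G,X)$. Then $[g]\mapsto s(g)$ defines a $G$-equivariant homomorphism $s_*:U\to\tilde G$ lifting $\partial$. Restricting it to $\pi$ gives a homomorphism
$$\rho:h(G,X)\to(\pi^\vee)^\Gamma .$$

**The kernel of $\rho$.** A central extension $\tilde\Gamma$ of $\Gamma$ by $D$ gives an element of $\ker\rho$, namely $\tilde\Gamma\times_\Gamma G$ with $s(g)=(1,g)$.

Conversely, suppose $s_*(\pi)=1$. Then $s_*(U)$ is a normal subgroup of $\tilde G$ mapping isomorphically onto $N$. So $\tilde G/s_*(U)$ is a central extension of $\Gamma$ by $D$. These constructions are mutually inverse, so $\ker\rho\cong H^2(\Gamma,D)$.

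**The image of $\rho$.** Let $\chi=\rho(\tilde G,s)$. Lift each $r(a)$ to $\tilde r(a)\in\tilde G$, and write
$$\tilde r(a)\tilde r(b)=e(a,b)\,s_*(f(a,b))\,\tilde r(ab),\qquad e(a,b)\in D.$$
Associativity and (3) give $\chi\circ\kappa+\delta e=0$. Hence $\chi_*\kappa=0$.

Conversely, let $\chi$ be an invariant character with $\chi\circ\kappa+\delta e=0$ for a normalized cochain $e$. Put
$$U'=(D\times U)/\{(-\chi(z),z):z\in\pi\}.$$
This is a crossed module over $G$, with kernel $D$ and image $N$. The elements $f'(a,b)=(e(a,b),f(a,b))$ satisfy (3) with trivial $\kappa$. Therefore
$$(u,a)(u',b)=\big(u\cdot{}^{r(a)}u'\cdot f'(a,b),\ ab\big)$$
is a group law on $\tilde G=U'\times\Gamma$.

The map $(u,a)\mapsto\partial(u)r(a)$ makes $\tilde G$ a central extension of $G$ by $D$. Conjugation in $\tilde G$ induces the given action of $G$ on $U'$. So $s(g)=([g],1)$ defines an element of $h(G,X)$, and its image under $\rho$ is $\chi$. This proves exactness.

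If $F/k$ is Galois, apply the result to $Y$. There $\Omega=H$ and $U=H$, so $\pi=1$ and $h(G,Y)=H^2(\Gamma,D)$. Under this identification, $\iota$ is the first map of the sequence for $X$. This proves (1).

For (2), apply the construction to $(G_v,X)$. The $G_v$-orbits of $X$ correspond to the completions of the $L_i$ above $v$. Hence $G_v/\langle\Omega\cap G_v\rangle=\Gamma_v$. By construction, the square
$$
\begin{array}{ccc}
H^2(\Gamma,D)&\longrightarrow&h(G,X)\\
\downarrow&&\downarrow\\
H^2(\Gamma_v,D)&\longrightarrow&h(G_v,X)
\end{array}
$$
commutes. Its bottom arrow is injective by (1), and (2) follows. ∎

## 5. Proof of Theorem C

Let $\bar\Gamma_v\subset\Gamma$ be the decomposition group at $v$. Formula (2) for the single field $F$ says that $Ш^2(\hat S)$ is the kernel of $H^2(\Gamma,D)\to\prod_vH^2(\bar\Gamma_v,D)$. We will also use the following fact.

$(*)$ *If $\Gamma_v$ is abelian, then $H^2(\bar\Gamma_v,D)\to H^2(\Gamma_v,D)$ is injective.*

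Indeed, an extension whose pullback splits is a quotient of $D\times\Gamma_v$. It is therefore abelian, and so it splits.

**Part (1).** Conditions (a), (b), (c) hold for two Galois extensions, so formula (2) applies. The description of $\Gamma_v$ follows from its definition. If one $L_i$ is abelian, then every $\Gamma_v$ is abelian, and $(*)$ gives $Ш^2(\hat T)\cong Ш^2(\hat S)$.

**Part (2).** Let $V$ be the finite set of places where $\bar\Gamma_v$ is not cyclic. For $v\notin V$ we have $H^2(\bar\Gamma_v,D)=0$.

By a theorem of Tate, $H^2(k_v,\mathbb Q/\mathbb Z)=0$ for every local field $k_v$ [Se, §6]. So for each $v\in V$ there is a finite Galois extension $K_v/k_v$, containing $Fk_v$, such that the map $H^2(\Gamma,D)\to H^2(\operatorname{Gal}(K_v/k_v),D)$ is zero.

We claim that for any finite Galois $E'/k$ there is a finite Galois $M/k$ with $M\cap E'=k$ and $Mk_v=K_v$ for all $v\in V$. Choose a finite set $V'$ of finite places, disjoint from $V$ and unramified in $E'$, whose Frobenius classes cover $\operatorname{Gal}(E'/k)$. Choose monic separable local polynomials of one common degree, with splitting field $K_v$ for $v\in V$ and $k_v$ for $v\in V'$.

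By weak approximation and Krasner's lemma, some separable polynomial over $k$ has the same local splitting fields. Let $M$ be its splitting field. Every place of $V'$ splits completely in $M\cap E'$, so $M\cap E'=k$. This proves the claim.

Apply the claim with $E'=F$ to get $M_1$, and then with $E'=FM_1$ to get $M_2$. The fields $L_i=FM_i$ satisfy $L_1\cap L_2=F$. They also satisfy $L_1k_v\cap L_2k_v=K_v$ for $v\in V$. So all the local maps in (2) vanish, and $Ш^2(\hat T)\cong H^2(\Gamma,D)$. The last assertion follows from this and part (1).

**Part (3).** Quotients of normal subgroups like the $\Delta_i$ also occur as homotopy groups of colimits of classifying spaces [EM]. The argument here is direct.

The $H_i$ are normal in $G$. Put $B_i=\prod_{j<i}(H_i\cap H_j)$. By Galois theory,
$$\Delta_i=(H_i\cap H_1\cdots H_{i-1})/B_i .$$
The same formula gives $\Delta_2=1$.

Each $[H_i]=\{[g]:g\in H_i\}$ is a $G$-stable normal subgroup of $U$, mapping isomorphically onto $H_i$. Put $U_i=[H_1]\cdots[H_i]$ and $\pi_i=\pi\cap U_i$. Then $\pi_1=1$ and $\pi_n=\pi$.

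For $g\in H_i\cap H_1\cdots H_{i-1}$, choose $u\in U_{i-1}$ with $\partial u=g$, and put
$$\theta_i(g)=[g]u^{-1}\in\pi_i/\pi_{i-1}.$$
This is independent of $u$ and is $G$-equivariant. It is a homomorphism because $\pi$ is central. It is onto because $U_i=[H_i]U_{i-1}$. It kills $H_i\cap H_j$ for $j<i$, since there we may take $u=[g]$. So $\pi_i/\pi_{i-1}$ is a quotient of $\Delta_i$. By Theorem B, $\operatorname{coker}\iota$ embeds in $\pi^\vee$, which gives the divisibility.

Now let $n=3$, so that $\theta_3:\Delta_3\to\pi$ is onto. Define $\varphi:U\to H_3/B_3$ by
$$\varphi[g]=gB_3\quad(g\in H_3),\qquad \varphi[g]=1\quad(g\in H_1\cup H_2).$$
The two rules agree on overlaps. They respect the relations (1), because $H_1$ and $H_2$ act trivially by conjugation on $H_3/B_3$. Since $\varphi\theta_3(g)=gB_3$, the map $\theta_3$ is an isomorphism.

Together with $G\to G/H_1H_2$, the map $\varphi$ is a morphism of crossed modules from $U\to G$ to $H_3/B_3\to G/H_1H_2$. It induces $\theta_3^{-1}$ on kernels and the identity on $\Gamma$. This identifies $\kappa$. If $F=k$, then $\Gamma=1$, and Theorem B gives $Ш^2_\omega(\hat T)\cong\Delta_3^\vee$.

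**Part (4).** If $G$ is abelian, the relations (1) show that
$$U=\operatorname{coker}\Big(\bigoplus_{i<j}(H_i\cap H_j)\to\bigoplus_iH_i\Big),$$
with trivial $G$-action. So $\pi=\pi(G)$.

A character $\psi$ of $U$ defines an element of $h(G,X)$, namely $D\times G$ with $s(g)=(\psi[g],g)$. Its image under $\rho$ is $\psi|_\pi$. If $\psi|_\pi=0$, then $\psi$ comes from a character of $N$. That character extends to $G$, so the class is zero. Since every character of $\pi$ extends to $U$, we obtain a canonical section of $\rho$. Thus
$$h(G,X)=H^2(\Gamma,D)\oplus\pi(G)^\vee .$$
Likewise $h(G_v,X)=H^2(\Gamma_v,D)\oplus\pi(G_v)^\vee$, and restriction respects these decompositions. Take the kernel of restriction to all $G_v$. By $(*)$, the first summand contributes $Ш^2(\hat S)$. The second contributes the dual of the stated cokernel. ∎

## 6. Proof of Theorem D

### 6.1. The example over $\mathbb Q$

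Write $L_1=\mathbb Q(\alpha)$ and $L_2=\mathbb Q(\beta)$, with $\alpha^4=2$ and $\beta^4=-2\cdot73^2$. Both polynomials are Eisenstein at $2$.

The compositum contains $\sqrt2$ and $\sqrt{-2}$. So it contains $\mathbb Q(\alpha,\sqrt{-1})$, which has degree $8$ and is unramified at $73$. But $L_2$ is ramified at $73$. Hence $[L_1L_2:\mathbb Q]=16$, and the fields are linearly disjoint.

**Local solutions.** At each place, $11$ is a local norm from one of the two fields.

- Over $\mathbb R$, the number $11$ is a fourth power.
- At $p\ne2,11,73$, it is a unit and $L_1$ is unramified.
- At $11$, we have $-2\cdot73^2\equiv1$, so $L_2$ has a place of degree one.
- At $73$, we have $2\equiv18^4$, so $L_1$ has a place of degree one.
- At $2$, we have $N(1+\beta)=1+2\cdot73^2\equiv3\pmod{16}$. Also $3^3\equiv11\pmod{16}$, and every element of $1+16\mathbb Z_2$ is a fourth power.

**No global solution.** Suppose $t_1t_2=11$ with $t_i\in N_{L_i/\mathbb Q}(L_i^*)$. We compute the Hilbert symbols $(t_1,73)_v$. They equal $1$ wherever $73$ is a square. This includes $v=2$ and $v=\infty$.

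Let $p\ne73$ be an odd prime at which $73$ is not a square. Then $(t_1,73)_p=(-1)^{v_p(t_1)}$. Both fields are unramified at $p$. Their local degrees are powers of $2$, because their Galois closures have 2-power degree.

The two fields cannot both have a place of degree one over $p$. Otherwise $2$ and $-73^2$ would be fourth powers in $\mathbb Q_p$. Then $2$ and $-1$ would be squares, so $-1$ would be a fourth power. Hence $73^2$ would be a fourth power, and $73$ would be a square.

So one of $v_p(t_1)$, $v_p(t_2)$ is even. If $p\ne11$, their sum is zero, so both are even. If $p=11$, then $v_p(t_1)$ is even because $2$ is not a square modulo $11$. In either case $(t_1,73)_p=1$.

Finally, $2$ and $-1$ are fourth powers in $\mathbb Q_{73}$. Writing $-2=u^4$, we get
$$X^4+2\cdot73^2=(X^2-73u^2)(X^2+73u^2).$$
So $L_2\otimes\mathbb Q_{73}$ is a product of two copies of $\mathbb Q_{73}(\sqrt{73})$, and $(t_2,73)_{73}=1$. Therefore
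$$(t_1,73)_{73}=(11,73)_{73}=\Big(\frac{11}{73}\Big)=\Big(\frac{7}{11}\Big)=-1 .$$
This contradicts Hilbert reciprocity. ∎

### 6.2. Arbitrary obstruction groups

Regard the given abelian group as the ring $R=\prod_j\mathbb Z/m_j$, with standard idempotents $e_j$. Let $G=R^4$, with product
$$(x,y,z,w)(x',y',z',w')=(x+x',\ y+y',\ z+z'+yx',\ w+w'+yx').$$
Take the abelian subgroups $H_1=\{(x,0,z,0)\}$ and $H_2=\{(0,y,0,w)\}$. Then $H_1H_2=G$, so $\Gamma=1$.

The conjugates of $H_1$ and $H_2$ are the groups $\{(x,0,z,cx)\}$ and $\{(0,y,cy,w)\}$ respectively, for $c\in R$. So every conjugate of $H_1$ meets every conjugate of $H_2$ trivially. We show that $\pi\cong R$.

Let $G'=R^5$, with coordinates $(x,y,z,w,t)$. The first four coordinates add, and the last coordinate of a product is $t+t'+yx'$. The homomorphism
$$G'\to G,\qquad(x,y,z,w,t)\mapsto(x,y,z+t,w+t)$$
is onto, with central kernel isomorphic to $R$. Over the normal subgroups $\{y=0\}$ and $\{x=0\}$ of $G$, it has the homomorphic sections
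$$(x,0,z,w)\mapsto(x,0,z-w,0,w),\qquad(0,y,z,w)\mapsto(0,y,0,w-z,z).$$
Their images are normal in $G'$, so both sections are conjugation-equivariant.

Use the first section on the conjugates of $H_1$, and the second on the conjugates of $H_2$. The only overlap is the identity. This defines a homomorphism $U\to G'$ over $G$. It is onto, because the images of $H_1$ and $H_2$ generate $G'$. It now suffices to prove $|U|\le|R|^5$.

The subgroup generated by $[H_1]$ and $[H_2]$ maps onto $G$. It therefore contains all $G$-conjugates of $[H_1]$ and $[H_2]$, so it equals $U$. Hence $|U^{\rm ab}|\le|R|^4$.

By (1), the elements $[(0,0,z,0)]$ and $[(0,0,0,w)]$ are central in $U$. So is $\pi$. The quotient of $U$ by all these elements is abelian, so $[U,U]$ is central. Thus the commutator $b(x,y)$ of $[(x,0,0,0)]$ and $[(0,y,0,0)]$ is biadditive, and its values generate $[U,U]$.

If $xy=0$, the two elements commute in $G$, so $b(x,y)=1$ by (1). Hence $[U,U]$ is generated by the elements $b(e_j,e_j)$, whose orders divide $m_j$. This gives $|[U,U]|\le|R|$. So $U\cong G'$ and $\pi\cong R$.

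By Fröhlich's theorem [Fr], every finite group is the Galois group of an unramified extension of number fields. Realize $G$ by such an extension $E/k$, and put $L_i=E^{H_i}$. These fields are linearly disjoint because $H_1H_2=G$. All decomposition groups are cyclic, so Theorem B gives
$$Ш^2(\hat T)=Ш^2_\omega(\hat T)\cong\pi^\vee\cong R .\qquad∎$$
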